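\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\def\E{\textnormal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pto}{\stackrel{p}{\rightarrow}}
\newcommand{\dto}{\stackrel{d}{\rightarrow}}
\DeclareMathOperator*{\avg}{avg}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{Testing the first stage in instrumental variables quantile regression\\ without a valid instrument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first stage of the instrumental variables quantile regression (IVQR) model is a density-weighted projection of the endogenous variables on the instruments. Since the weights depend on the structural parameter, the existing test of its significance presupposes another instrument that is known to be valid. This paper removes that requirement. We construct a first-stage Wald statistic whose null limit is exactly chi-square, uniformly over models in which the structural parameter may be strongly identified, weakly identified or unidentified. All instruments can be tested at once, and with several endogenous variables the test is for the full rank condition. We find the minimax detection rate for every strength of the untested instruments and show that the test attains it. For Lipschitz densities the rate moves from $n^{-1/3}$ with a valid instrument to $n^{-1/4}$ without one. We then obtain a rule of thumb. If the first stage is fitted in a residual window of width $o(n^{-1/2})$, the requirement $F>10$, together with a check against multiple solutions, bounds the asymptotic size of the nominal 5\% IVQR $t$-test by 5.2\%. If the window is of larger order than $n^{-1/2}$, no fixed cutoff gives any bound below one.
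\end{abstract}

\section{Introduction}

Users of two-stage least squares (2SLS) judge their instruments by the first-stage $F$ statistic. Its null distribution does not depend on whether the model is identified, and a large value indicates that conventional inference can be trusted \citep{SS97,SY05}. This paper develops a statistic with both properties for the instrumental variables quantile regression (IVQR) model of \citet{CH05,CH06} (CH hereafter).

\citet{AGM} (AGM hereafter) showed that IVQR has a first stage. It is a least squares projection of the endogenous variables on the instruments and controls, weighted by the conditional density of the structural error. Their main result, Proposition 1, states a chi-square limit for a Wald test of the coefficients on a proper subset of the instruments. It assumes that the remaining instruments identify the model, so that the weights can be estimated. The just-identified case is therefore excluded, and so is the hypothesis that all instruments are irrelevant. AGM leave two problems open: to dispense with the valid instrument, and to find a rule of thumb for weak instruments. Their result also assumes that the weighted first-stage error has mean zero given the instruments and controls. This forces the quantile first stage to equal the 2SLS first stage.

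We drop both hypotheses and address both problems. In exchange, we assume that the conditional density of the outcome has smoothness $\nu\ge1$, where $\nu=1$ means Lipschitz. There are three results.

First, a Wald statistic has an exact chi-square null limit with no identification condition (Theorem \ref{th:null}). One half of the sample finds, among the structural parameters compatible with the data, the one at which the instruments look weakest. The other half runs the weighted first stage at that value. The simpler method of evaluating the weights at the CH estimate can reject a true null with probability tending to one (Proposition \ref{pr:plug}).

Second, the test is minimax rate optimal for every $\nu$, every number of endogenous variables and every strength of the untested instruments (Theorem \ref{th:rate}). The rates give the exact cost of not having a valid instrument. They also show that the $\sqrt n$ local power stated by AGM cannot be achieved by any test once their mean-zero condition is removed.

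Third, we determine when a large first-stage $F$ justifies the usual $t$-test (Theorem \ref{th:rule}). With bandwidth $h$, the dividing line for the cutoff is of order $\sqrt n\,h$. In the Lipschitz model a fixed cutoff therefore exists if $nh^2$ is bounded and does not exist if $nh^2\to\infty$, which is the bandwidth condition of AGM.

Several papers test identification in general moment models. \citet{Wright03} tests the rank of the Jacobian of a differentiable moment function, and \citet{AR20} test identification strength through a distorted $J$ statistic. \citet{Andrews18} detects weak identification by comparing robust and conventional confidence sets. \citet{Forneron24} fits a linear approximation to possibly nonsmooth moments over a level set of the objective function, and classifies identification by thresholding its singular values. Our pilot step uses a level set of the same kind. These papers do not give an exact null distribution or a detection boundary for the IVQR first stage. Inference on the structural parameter itself under weak identification is developed by \citet{CH08}, \citet{Jun08}, \citet{CHJ09} and \citet{AM16}.

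Some of our ingredients are familiar. Searching a confidence set for a least favorable nuisance parameter goes back to \citet{BB94}. Choosing a direction in one subsample and testing it in another is used by \citet{KR24}, among others. The kernel weights are those of \citet{Powell91}, whose estimator was shown to be asymptotically normal in ordinary quantile regression by \citet{Kato12}. The order $n^{-1/4}$ appears in work on second-order identification \citep{Sargan83,DH18} and on nearly weak identification \citep{AR09}.

Section \ref{s:model} defines the first stage without assuming identification, and Section \ref{s:test} formulates the hypothesis. Section \ref{s:impl} constructs the statistic and derives its distribution. Section \ref{s:rate} treats optimality, Section \ref{s:rule} gives the rule of thumb, and Section \ref{s:concl} concludes. Proofs are in Appendix A, except for the negative results, which rest on the examples of Appendix B.

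\section{The IVQR first stage without identification}\label{s:model}

\subsection{The model and the IVQR estimator}

The outcome $y$ is scalar. The row vectors $d$, $x$ and $z$ contain $r$ endogenous variables, $k$ controls (including an intercept) and $p\ge r$ instruments. Put $w=(x,z)$ and $s=(d,w)$. At a fixed quantile $\tau\in(0,1)$ the CH model implies
\begin{equation}\label{eq:model}
P[y\le d\alpha_0+x\beta_0\mid w]=\tau .
\end{equation}
Write $\vartheta=(\beta',\gamma')'$, $\theta=(\alpha',\vartheta')'$ and
\[
\Pi(\theta)=\E\big[w'(\one[y\le s\theta]-\tau)\big].
\]
The parameter $\alpha$ ranges over a compact convex set $\cA\subset\mathbb R^r$ with nonempty interior. The population quantile regression of $y-d\alpha$ on $w$ has coefficient $\vartheta(\alpha)=(\beta(\alpha)',\gamma(\alpha)')'$, which solves $\Pi(\alpha,\vartheta)=0$. Let $\theta(\alpha)=(\alpha',\vartheta(\alpha)')'$ and $\theta_0=\theta(\alpha_0)$. Equation \eqref{eq:model} gives $\gamma(\alpha_0)=0$.

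The full-sample quantile regression gives $\hat\vartheta(\alpha)$, $\hat\gamma(\alpha)$ and $\hat\theta(\alpha)$. For a fixed positive definite matrix $A$, the CH estimator $\hat\alpha$ minimizes $\{\hat\gamma(\alpha)'A\hat\gamma(\alpha)\}^{1/2}$ over $\cA$. Minimizations over $\alpha$ need only be accurate to within $1/n$, and all selections are taken to be measurable.

\subsection{First-stage parameters}

Let $f(\cdot\mid s)$ be the density of $y$ given $s$, and let $f_\alpha=f(s\theta(\alpha)\mid s)$. We define a first stage at every $\alpha$:
\begin{equation}\label{eq:fs}
H(\alpha)=\E[f_\alpha w'w],\qquad
\mu(\alpha)=\begin{pmatrix}\psi(\alpha)\\ \delta(\alpha)\end{pmatrix}=H(\alpha)^{-1}\E[f_\alpha w'd].
\end{equation}
The $p\times r$ matrix $\delta_0:=\delta(\alpha_0)$ is the parameter introduced by AGM. For a unit vector $v\in\mathbb R^r$ put
\[
\Sigma(\alpha,v)=\E\big[f_\alpha\,(dv-w\mu(\alpha)v)^2\,w'w\big].
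\]
The H\"older norm of order $\nu$ is the sum of the sup norms of the derivatives of order below $\nu$ and the H\"older constant, with exponent $\nu+1-\lceil\nu\rceil$, of the highest of them. Fix $\nu\ge1$ and $M\geq1$, and let $\bar\nu=\min(\nu,2)$.

\begin{assumption}\label{A1}
R1. The observations are i.i.d., $\|s\|\le M$, and $\cA$ contains the ball of radius $1/M$ around $\alpha_0$.\\
R2. For every $s$, the density $f(\cdot\mid s)$ has H\"older norm of order $\nu$ at most $M$.\\
R3. For all $\alpha\in\cA$ and all unit vectors $v$, a solution $\vartheta(\alpha)$ exists and the eigenvalues of $H(\alpha)$ and $\Sigma(\alpha,v)$ are at least $1/M$.\\
R4. Restriction \eqref{eq:model} holds.
\end{assumption}

Let $\cP$ be the class of models satisfying Assumption \ref{A1}. A model consists of a distribution together with a value $\alpha_0$, and is denoted by $P$. Condition R3 excludes collinearity among the exogenous variables and a perfect first-stage fit. Nothing is assumed about relevance: $\gamma(\cdot)$ may have many zeros, or vanish identically.

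\subsection{The Jacobian condition}

\begin{lemma}\label{l:rep}
Under Assumption \ref{A1}, $\vartheta(\alpha)$ is unique and
\begin{equation}\label{eq:slope}
\partial\gamma(\alpha)/\partial\alpha'=-\delta(\alpha).
\end{equation}
The functions $\theta$, $H$, $\mu$ and $\Sigma$ are Lipschitz in $\alpha$, and $\mu$ has bounded H\"older norm of order $\bar\nu$, uniformly over $\cP$. The Jacobian $\partial\Pi(\theta_0)/\partial(\alpha',\beta')$ has full column rank if and only if $\delta_0$ has rank $r$.
\end{lemma}

The first stage is thus minus the slope of the curve whose zero the CH estimator seeks. We measure its strength by the smallest singular value, $\sigma(D)=\min_{\|v\|=1}\|Dv\|$. This function is 1-Lipschitz in the operator norm, and it is the Euclidean norm when $r=1$.

\section{Formulation of the test}\label{s:test}

Let $\delta_1(\alpha)=R\mu(\alpha)$ consist of the first $p_1$ rows of $\delta(\alpha)$, where $r\le p_1\le p$ and $R$ is a selection matrix. We test
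\begin{equation}\label{eq:H0}
H_0:\ \textnormal{rank}\,\delta_1(\alpha_0)<r ,
\end{equation}
and write $\cP_0$ for the models in $\cP$ that satisfy it. For $r=1$ this is AGM's hypothesis $\delta_1=0$, now with $p_1=p$ permitted and with no restriction on the other coefficients. For $p_1=p$ and any $r$, Lemma \ref{l:rep} shows that $H_0$ is precisely the failure of the Jacobian condition. Its counterpart in linear models is studied by \citet{CD93} and \citet{CF19}.

A restriction on the alternative is needed for uniform statements about power. Otherwise $\gamma$ could almost vanish, with zero slope, at a point far from $\alpha_0$. We use
\begin{equation}\tag{G}\label{eq:G}
\|\gamma(\alpha)\|\ge M^{-1}\sigma(\delta_0)\,\|\alpha-\alpha_0\|\qquad\text{for all }\alpha\in\cA .
\end{equation}
Conditions of this type are common; see, for instance, \citet{DML18}. By compactness, \eqref{eq:G} holds for some $M$ in any fixed model in which $\alpha_0$ is the only zero of $\gamma$ and $\delta_0$ has full rank. None of our results on size assumes it.

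\begin{remark}\label{r:agm}
Assumption 2 of AGM imposes $\E[d-w\mu(\alpha_0)\mid w]=0$. Then $\mu(\alpha_0)$ is the ordinary least squares coefficient, and the 2SLS first stage already tests $\delta_1=0$ at rate $\sqrt n$, with or without a valid instrument. The condition excludes instruments that matter at quantile $\tau$ but not on average. We do not impose it.
\end{remark}

\section{Implementation and asymptotic distribution}\label{s:impl}

\subsection{A split-sample first-stage estimator}

Let $K$ be a right-continuous kernel of bounded variation, supported in $[-1,1]$, with $\int K=1$ and $\int t^jK(t)dt=0$ for integers $1\le j<\nu$. Write $K_h(u)=K(u/h)/h$. Let $\kappa_n\to\infty$ as slowly as desired, with $\kappa_n\le\log n$, and put $b=n^{-1/(2\nu+1)}$. Take $n=2m$ and divide the sample into halves. Estimates are set to zero if they involve a singular matrix.

\medskip
\noindent\textbf{1)} On the first half, compute the quantile regression of $y-d\alpha$ on $w$ for $\alpha\in\cA$. This gives $\check\theta(\alpha)$ and $\check\gamma(\alpha)$. Define
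\[
I_n=\text{closed convex hull of }\{\alpha\in\cA:\sqrt n\,\|\check\gamma(\alpha)\|\le\kappa_n\},
\]
with $I_n=\cA$ if that set is empty. Let $\check\delta(\alpha)$ be the coefficient on $z$ in the first-half regression of $d$ on $w$ with weights $K_b(y_i-s_i\check\theta(\alpha))$. Choose
\begin{equation}\label{eq:star}
(\alpha^*,v^*)\ \text{ to minimize }\ \|\check\delta_1(\alpha)v\|\ \text{ over }\alpha\in I_n,\ \|v\|=1 .
\end{equation}
When $r=1$, the set $I_n$ is an interval and we take $v^*=1$.

\medskip
\noindent\textbf{2)} On the second half, regress $d_iv^*$ on $w_i$ with weights $\hat f_i=K_h(y_i-s_i\check\theta(\alpha^*))$. Let $\hat\mu$ be the coefficient and $\hat\varepsilon_i$ the residuals. With sums over the second half, set
\[
\hat V=\Big(\sum\hat f_iw_i'w_i\Big)^{-1}\Big(\sum\hat f_i^2\hat\varepsilon_i^2w_i'w_i\Big)\Big(\sum\hat f_iw_i'w_i\Big)^{-1},
\qquad T_n=(R\hat\mu)'(R\hat VR')^{-1}R\hat\mu .
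\]

For $\nu\le2$ the uniform kernel is allowed. Then $T_n/p_1$ is the usual heteroskedasticity-robust first-stage $F$, computed on those second-half observations whose residual is within $h$ of zero.

\begin{assumption}\label{A2}
The bandwidth $h$ is determined by the first half. With probability approaching one (w.p.a.1),
\[
\frac{\kappa_n}{n}\le h\le\bar h:=\frac{b}{\kappa_n\Lambda_n},\qquad \Lambda_n=\log\big(e+|I_n|/b\big),
\]
where $|I_n|$ is the diameter of $I_n$.
\end{assumption}

The choice $h=\bar h$ always qualifies. So does any nonrandom $h$ between $\kappa_n/n$ and $b/(\kappa_n\log n)$.

\subsection{Asymptotic distribution of the estimator}

All limits below are taken along an arbitrary sequence of models $P_n\in\cP$, so the conclusions hold uniformly over $\cP$. Define
\[
V(\alpha,v)=\Big(\int K^2\Big)H(\alpha)^{-1}\Sigma(\alpha,v)H(\alpha)^{-1},\qquad V_*=V(\alpha^*,v^*).
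\]
The eigenvalues of $V(\alpha,v)$ are bounded above and away from zero.

\begin{lemma}\label{l:clt}
Let Assumptions \ref{A1}--\ref{A2} hold, and let $\alpha^*\in\cA$ and the unit vector $v^*$ be any functions of the first half. Then
\[
\sqrt{mh}\,V_*^{-1/2}\big(\hat\mu-\mu(\alpha^*)v^*\big)\dto N(0,I_{k+p}),\qquad mh\hat V-V_*\pto0 .
\]
Moreover, there are $\xi_n\dto N(0,I_{p_1})$ such that
\begin{equation}\label{eq:T}
T_n=(1+o_p(1))\,\|\xi_n+\Delta_n\|^2,\qquad \Delta_n=\sqrt{mh}\,(RV_*R')^{-1/2}\delta_1(\alpha^*)v^* .
\end{equation}
\end{lemma}

\subsection{Asymptotic distribution of the test statistic}

\begin{theorem}\label{th:null}
Let Assumptions \ref{A1}--\ref{A2} hold, let $r\le p_1\le p$, and choose $(\alpha^*,v^*)$ by \eqref{eq:star}.
\begin{enumerate}
\item[(a)] Under $H_0$, $T_n\dto\chi^2_{p_1}$. Equivalently,
\[
\sup_{P\in\cP_0}\ \sup_{c}\ \big|P(T_n\le c)-P(\chi^2_{p_1}\le c)\big|\to0 .
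\]
\item[(b)] If $\sqrt{nh}\,\inf_{\alpha\in I_n}\sigma(\delta_1(\alpha))\pto\infty$, then $T_n\pto\infty$.
\item[(c)] Let $r=1$ and let $h$ be nonrandom. Suppose that \eqref{eq:G} holds, $\|\delta_0\|/(\kappa_n\sqrt h)\to\infty$, $\sqrt{mh}\,\delta_1(\alpha_0)\to g$ and $RV(\alpha_0,1)R'\to V_1$. Then $T_n$ has a noncentral $\chi^2_{p_1}$ limit with noncentrality $g'V_1^{-1}g$.
\end{enumerate}
\end{theorem}

Part (a) gives an exact limit, not a conservative bound, even though $\alpha^*$ need not converge to anything. The reason is that the test does not need a consistent estimate of $\alpha_0$. It needs only a point at which the first stage is almost degenerate, and under $H_0$ the set $I_n$ contains one. Part (c) covers the setting of AGM, and it lets the valid instrument become weak. In that setting the search in \eqref{eq:star} is free: the local power is what it would be if step 2 used the true $\theta_0$.

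The Monte Carlo results of AGM suggest that, in some designs, weights evaluated at the CH estimate work without a valid instrument. For kernel weights this is false in general. Call a model a \emph{location model} if $y=d\alpha_0+u$ with $u$ independent of $w$. Such a model satisfies the CH structural equation at all quantiles.

\begin{proposition}\label{pr:plug}
Let $r=1$, $p_1=p$ and $\nu=1$, and let $M$ be large enough. Replace $\alpha^*$ by the CH estimate from the first half, and let $h$ satisfy Assumption \ref{A2} and $nh^2\to\infty$. There is a fixed location model in $\cP_0$, with $\alpha_0$ the only zero of $\gamma$, in which $T_n\pto\infty$.
\end{proposition}

\section{Optimal detection rates}\label{s:rate}

Let $\cP_1(\rho,\lambda)$ be the set of models in $\cP$ that satisfy \eqref{eq:G} and
\[
\sigma(\delta_1(\alpha_0))\ge\rho,\qquad \sigma(\delta_0)\ge\lambda .
\]
Here $\rho$ is the strength of the tested instruments, and $\lambda$ is the strength guaranteed once the others are included. Let $\lambda_n\in[0,1]$, with $\lambda_n=0$ if $p_1=p$. Define
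\begin{equation}\label{eq:rate}
\rho_n^*=\begin{cases}
n^{-\bar\nu/(2\bar\nu+2)} & \text{if } r=1\text{ and }p_1=p,\\[4pt]
\max\Big\{n^{-\nu/(2\nu+1)},\ \min\big(n^{-1/4},\,(\sqrt n\,\lambda_n)^{-1}\big)\Big\} & \text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}\label{th:rate}
\begin{enumerate}
\item[(a)] With $h=\bar h$, for every fixed $c$,
\[
\inf_{P\in\cP_1(\kappa_n^2\rho_n^*,\,\lambda_n)}P(T_n>c)\to1 .
\]
\item[(b)] Let $M$ be large enough and let $0<\rho_n=o(\rho_n^*)$. Every sequence of tests $\varphi_n$ satisfies
\[
\limsup_{n\to\infty}\Big\{\inf_{P\in\cP_1(\rho_n,\lambda_n)}\E_P\varphi_n-\sup_{P\in\cP_0}\E_P\varphi_n\Big\}\le0 .
\]
\item[(c)] Suppose that $r=1$ and that either $\nu=1$, or $p_1=p$ and $\nu\le2$. Then (b) remains true when both hypotheses are restricted to location models.
\end{enumerate}
\end{theorem}

Since $\kappa_n$ may diverge arbitrarily slowly, (a) and (b) match with no logarithmic gap. The test does not use $\lambda_n$ or $M$. With a valid instrument, $\rho_n^*$ is the familiar rate for estimating a density at a point \citep{Stone80}. For Lipschitz densities and $p_1<p$,
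\[
\rho_n^*=\begin{cases}
n^{-1/3}, & \lambda_n\ge n^{-1/6},\\
(\sqrt n\,\lambda_n)^{-1}, & n^{-1/4}\le\lambda_n\le n^{-1/6},\\
n^{-1/4}, & \lambda_n\le n^{-1/4}.
\end{cases}
\]
When all instruments are tested, the Lipschitz rate is $n^{-1/4}$. Additional smoothness improves it as far as $n^{-1/3}$ if $r=1$, and not at all if $r\ge2$.

These are worst-case rates. If the first stage is bounded below by $\rho$ throughout $\cA$, Theorem \ref{th:null}(b) with $h=\bar h$ gives power tending to one as soon as $\rho/\{n^{-\nu/(2\nu+1)}\sqrt{\kappa_n\log n}\}\to\infty$, with no valid instrument.

\section{A rule of thumb for weak instruments}\label{s:rule}

Now let $p_1=p$ and $F_n=T_n/p$, and let $h$ be nonrandom with $\kappa_n/n\le h\le b/(\kappa_n\log n)$. For a fixed vector $l\neq0$, the conventional IVQR $t$-ratio at the true value is
\[
t_n=\frac{\sqrt n\;l'(\hat\alpha-\alpha_0)}{(l'\tilde J\tilde S\tilde J'l)^{1/2}},\qquad \tilde J=(\tilde\delta'A\tilde\delta)^{-1}\tilde\delta'A .
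\]
Here $\tilde\delta$ and $\tilde H$ are the full-sample analogues of \eqref{eq:fs} with weights $K_b(y_i-s_i\hat\theta(\hat\alpha))$. The matrix $\tilde S$ is the $\gamma$ block of $\tau(1-\tau)\tilde H^{-1}(n^{-1}\sum w_i'w_i)\tilde H^{-1}$.

A nonlinear model can have two distant solutions, each with a strong first stage, and a statistic computed at one point cannot reveal this. We therefore add a check, modeled on the invertibility condition of \citet{Clarke76}:
\begin{equation}\label{eq:check}
\sigma(D)\ge\tfrac12\,\sigma(\check\delta(\alpha^*))\quad\text{for all $D$ in the convex hull of }\{\check\delta(\alpha):\alpha\in I_n\}.
\end{equation}
For $r=p=1$ it amounts to asking that the pilot first-stage coefficient keep one sign on $I_n$. Let $\cR_n(c)$ be the event that \eqref{eq:check} holds and $F_n>c$. On this event the instruments are declared strong. For a nominal level $a\in(0,1)$ with two-sided normal critical value $z_a$, define
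\[
\textnormal{Size}_n(c)=\sup_{P\in\cP}P\big(\cR_n(c)\text{ and }|t_n|>z_a\big).
\]
This is the largest probability that the instruments are declared strong and the $t$-test then rejects the truth.

\begin{theorem}\label{th:rule}
Let the cutoffs satisfy $c_n\to c\in(0,\infty]$.
\begin{enumerate}
\item[(a)] If $c_n/(\sqrt n\,h)\to\infty$, then $\limsup_n\textnormal{Size}_n(c_n)\le a+P(\chi^2_p>pc)$.
\item[(b)] If $c_n\ge\sqrt n\,h$, then $P_n(\cR_n(c_n))\to1$ along every sequence of models that satisfies \eqref{eq:G} and $\sigma(\delta_0)\ge\kappa_n\sqrt{c_n/(nh)}$.
\item[(c)] Let $r=1$ and $\nu=1$, and let $M$ be large enough. If $c_n/(\sqrt n\,h)\to0$, then $\textnormal{Size}_n(c_n)\to1$. Furthermore, for any $0<\rho_n=o(n^{-1/4})$ there are location models in $\cP_1(\rho_n,0)$ along which $|t_n|\pto\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:ten}
If $nh^2\to0$, then $\limsup_n\textnormal{Size}_n(10)\le a+0.002$ for all $r$ and $p$. If $nh^2$ is bounded, then for every $\epsilon>0$ some constant cutoff has limiting size at most $a+\epsilon$. If $nh^2\to\infty$, then in the setting of Theorem \ref{th:rule}(c) every constant cutoff has limiting size one.
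\end{corollary}

The intuition is that $F_n$ grows like $nh\,\sigma(\delta_0)^2$, whereas the curvature of $\gamma$ is negligible for the $t$-ratio when $\sqrt n\,\sigma(\delta_0)^2$ is large. The two scales agree at $h=n^{-1/2}$, where the first stage uses about $\sqrt n$ observations. A wider window establishes relevance more easily, but it also passes instruments that are too weak for the $t$-test.

The rule is as permissive as possible in rate. With $h=n^{-1/2}/\kappa_n$ and cutoff 10, part (b) shows that it accepts all instruments with \eqref{eq:G} and $\sigma(\delta_0)\ge\kappa_n^2n^{-1/4}$. By part (c), in the Lipschitz model any pretest that uniformly accepts instruments of strength $o(n^{-1/4})$ leaves the $t$-test with size one.

\section{Conclusions}\label{s:concl}

The IVQR first stage can be tested with chi-square critical values, at the optimal rate, when no instrument is known to be valid. With a narrow window the same statistic supports the cutoff $F>10$. When the rule fails, the identification-robust procedures cited in the introduction remain available.

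The results are asymptotic, and we report no simulations. The finite-sample choice of $\kappa_n$ and $h$, and an exact test that avoids splitting the sample, are left open. Outside the cases in Theorem \ref{th:rate}(c), our lower bounds concern the restriction \eqref{eq:model} at one quantile. We have not determined whether imposing the model at all quantiles would improve those rates.

\appendix
\section*{Appendix A: Proofs}

Constants $C$ depend only on $M$, $\nu$, $\tau$, $K$, $A$, $\cA$ and the dimensions. Put $\Omega(\theta)=\E[f(s\theta\mid s)s's]$. By R1 and R2, $\Omega$ is Lipschitz and has bounded H\"older norm of order $\bar\nu$. Taylor's theorem and the moment conditions on $K$ give, for all $\theta$ and $h$,
\begin{equation}\label{eq:bias}
\big|\E[K_h(y-s\theta)\mid s]-f(s\theta\mid s)\big|\le Ch^\nu .
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:rep}]
The map $\Pi(\alpha,\cdot)$ is the gradient of a convex function whose Hessian at $\vartheta(\alpha)$ is the positive definite matrix $H(\alpha)$. Its zero is therefore unique. The implicit function theorem gives $\partial\vartheta/\partial\alpha'=-\mu(\alpha)$, which contains \eqref{eq:slope}. Since $\mu$ is bounded, $\theta(\cdot)$ is Lipschitz. The matrices $H$ and $\mu$ are smooth functions of $\Omega(\theta(\alpha))$, so they are Lipschitz, and so is $\Sigma$. Hence $\theta(\cdot)$ has a Lipschitz derivative, and $\mu$ inherits the H\"older bound of $\Omega$. Finally, the Jacobian equals
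\[
\E[f_{\alpha_0}w'(d,x)]=H(\alpha_0)\begin{pmatrix}\psi(\alpha_0)&I_k\\ \delta_0&0\end{pmatrix},
\]
which has rank $k+\textnormal{rank}\,\delta_0$.
\end{proof}

We use one empirical process inequality. Consider any of the classes
\[
\{w_j\one[y\le s\theta]\},\qquad\{w_j(\one[y\le s\theta]-\one[y\le s\theta_0])\},\qquad\{s_js_{j'}K((y-s\theta)/b)\},
\]
with $\theta$ in an open set. They are bounded, and they have polynomial uniform covering numbers with constants free of $b$ and $P$ \citep[Theorem 2.6.7 and Lemmas 2.6.15, 2.6.18]{vdVW}. One-sided continuity in the intercept makes them pointwise measurable. Suppose all members $g$ of the class vanish outside an event $B$ with $P(B)\le\varrho$, and let $Z=\sup_g|\sum_{i\le n}(g_i-\E g)|$. Then
\begin{equation}\label{eq:max}
P\big(Z>C(\sqrt{n\varrho t}+t)\big)\le e^{-t},\qquad t\ge1 .
\end{equation}
To see this, note that the covering bounds also hold relative to the envelope $C\one_B$, by conditioning each measure on $B$. Theorem 2.14.1 of \citet{vdVW} then gives $\E Z\le C\sqrt{n\varrho}$. Talagrand's inequality \citep{Bousquet02}, for bounded functions with variances at most $C\varrho$, gives $P(Z>2\E Z+C\sqrt{n\varrho t}+Ct)\le e^{-t}$.

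The next two lemmas apply to the full sample and to the first half alike.

\begin{lemma}\label{l:qr}
(i) $\sup_{\alpha\in\cA}\|\hat\vartheta(\alpha)-\vartheta(\alpha)\|=O_p(n^{-1/2})$. (ii) For any $\eta_n\to0$,
\[
\sup_{\|\alpha-\alpha_0\|\le\eta_n}\big\|\sqrt n\,(\hat\gamma(\alpha)-\gamma(\alpha))-\zeta_n\big\|=o_p(1),\qquad S^{-1/2}\zeta_n\dto N(0,I_p).
\]
Here $S$ is the $\gamma$ block of $\tau(1-\tau)H(\alpha_0)^{-1}\E[w'w]H(\alpha_0)^{-1}$, and its eigenvalues are bounded above and away from zero.
\end{lemma}

\begin{proof}
Let $\hat\Pi$ be the sample analogue of $\Pi$. By \eqref{eq:max}, $D_n:=\sup_\theta\|\hat\Pi-\Pi\|=O_p(n^{-1/2})$. By R3 and the Lipschitz property of $\Omega$,
\[
u'\Pi(\alpha,\vartheta(\alpha)+tu)\ge t/(2M)
\]
for all $\alpha\in\cA$, unit vectors $u$ and $0\le t\le1/C$. At $t=2MD_n+1/n$ we therefore have $u'\hat\Pi(\alpha,\vartheta(\alpha)+tu)>0$ for all $\alpha$ and $u$, w.p.a.1. Since $\hat\Pi(\alpha,\cdot)$ is a subgradient of the convex quantile regression objective, all minimizers lie within $t$ of $\vartheta(\alpha)$. This proves (i).

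Because $y$ has a conditional density, almost surely no hyperplane $y=s\theta$ contains more than $r+k+p$ observations. The subgradient condition then gives $\|\hat\Pi(\hat\theta(\alpha))\|\le C/n$ for all $\alpha$. If $\|\theta-\theta_0\|<\eta$, the two indicators in the second class differ only on $\{|y-s\theta_0|\le M\eta\}$, which has probability at most $C\eta$. By \eqref{eq:max} and (i), uniformly over $\|\alpha-\alpha_0\|\le\eta_n$,
\[
O(1/n)=\hat\Pi(\hat\theta(\alpha))=\hat\Pi(\theta_0)+\{H(\alpha_0)+o_p(1)\}\{\hat\vartheta(\alpha)-\vartheta(\alpha)\}+o_p(n^{-1/2}).
\]
Take $\zeta_n$ to be the $\gamma$ block of $-\sqrt n\,H(\alpha_0)^{-1}\hat\Pi(\theta_0)$. Its variance is $S$ by R4, and Lyapunov's theorem applies. The eigenvalue bounds follow from $\E[w'w]\succeq H(\alpha_0)/M$.
\end{proof}

By part (i), w.p.a.1 the set $I_n$ contains $\alpha_0$, and every $\alpha$ with $\sqrt n\|\check\gamma(\alpha)\|\le\kappa_n$ has $\sqrt n\|\gamma(\alpha)\|\le2\kappa_n$. Under \eqref{eq:G} it follows that, w.p.a.1,
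\begin{equation}\label{eq:diam}
|I_n|\le \frac{4M\kappa_n}{\sqrt n\,\sigma(\delta_0)} .
\end{equation}

\begin{lemma}\label{l:pilot}
Let $\check H(\alpha)$ be the weighted mean of $w_i'w_i$ in step 1. Then
\[
\sup_{\alpha\in\cA}\frac{\|\check\delta(\alpha)-\delta(\alpha)\|+\|\check H(\alpha)-H(\alpha)\|}{\{\log(e+\|\alpha-\alpha_0\|/b)\}^{1/2}}=O_p(b^\nu).
\]
In particular, $E_n:=\sup_{\alpha\in I_n}\|\check\delta(\alpha)-\delta(\alpha)\|=O_p(b^\nu\Lambda_n^{1/2})$, and the errors are $O_p(n^{-1/3}\sqrt{\log n})=o_p(n^{-1/4})$ uniformly over $\cA$.
\end{lemma}

\begin{proof}
Let $\check\Omega(\theta)=m^{-1}\sum K_b(y_i-s_i\theta)s_i's_i$. For each $j\in\mathbb Z^r$ such that the cube $Q_j=\alpha_0+b(j+[0,1]^r)$ meets $\cA$, let $B_j$ be the open $b$-neighborhood of $\theta(Q_j\cap\cA)$. Its diameter is at most $Cb$, so the kernel functions indexed by $B_j$ vanish outside an event of probability at most $Cb$.

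Apply \eqref{eq:max} with $t=t_0\log(e+\|j\|)$, which is $O(\log n)=o(nb)$ for fixed $t_0$. Use \eqref{eq:bias} and the identity $(nb)^{-1/2}=b^\nu$. For large $n$ we obtain
\[
\sup_{\theta\in B_j}\|\check\Omega(\theta)-\Omega(\theta)\|\le Cb^\nu\sqrt{t_0\log(e+\|j\|)}\quad\text{for all }j,
\]
outside an event of probability at most $C\sum_j(e+\|j\|)^{-t_0}$. This sum tends to zero as $t_0\to\infty$.

By Lemma \ref{l:qr}(i), w.p.a.1 we have $\check\theta(\alpha)\in B_j$ for all $j$ and all $\alpha\in Q_j\cap\cA$. Also $\Omega(\check\theta(\alpha))-\Omega(\theta(\alpha))=O_p(n^{-1/2})=o_p(b^\nu)$ uniformly, and $\|j\|\le\|\alpha-\alpha_0\|/b+\sqrt r$ on $Q_j$. By R3, $\mu$ is a Lipschitz function of $\Omega$ near $\Omega(\theta(\alpha))$, which gives the first claim. The bound on $E_n$ follows because $\alpha_0\in I_n$ w.p.a.1.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:clt}]
Condition on the first half, which fixes $h$, $v^*$ and $\theta^*=\check\theta(\alpha^*)$. By Lemma \ref{l:qr}(i), $\theta^*-\theta(\alpha^*)=O_p(n^{-1/2})$. Let $\varepsilon_i=d_iv^*-w_i\mu(\alpha^*)v^*$. These variables are bounded, and $\E[f_{\alpha^*}w'\varepsilon]=0$ by \eqref{eq:fs}. We have
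\[
\sqrt{mh}\,(\hat\mu-\mu(\alpha^*)v^*)=\hat H^{-1}U_n,\qquad \hat H=\frac1m\sum\hat f_iw_i'w_i,\qquad U_n=\sqrt{\frac hm}\sum\hat f_iw_i'\varepsilon_i .
\]
The entries of $\hat H$ have conditional variance $O(1/(mh))$, so \eqref{eq:bias} gives $\hat H=H(\alpha^*)+o_p(1)$.

By \eqref{eq:bias} again, the conditional mean of $U_n$ is bounded by
\[
C\sqrt{mh}\,\big(h^\nu+\|\theta^*-\theta(\alpha^*)\|\big)\le C(h/b)^{\nu+1/2}+O_p(\sqrt h)=o_p(1).
\]
Since $h\E[\hat f_i^2\mid s_i]=f(s_i\theta^*\mid s_i)\int K^2+O(h)$, its conditional covariance is $\Sigma(\alpha^*,v^*)\int K^2+o_p(1)$. Its summands are bounded by $C/\sqrt{mh}$, which tends to zero. By the Berry--Esseen theorem, every standardized linear combination of $U_n$ is conditionally asymptotically $N(0,1)$, uniformly in the coefficients. Integrating over the first half proves the first limit and the claim about $\xi_n=\sqrt{mh}\,(RV_*R')^{-1/2}R(\hat\mu-\mu(\alpha^*)v^*)$.

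The entries of $(h/m)\sum\hat f_i^2\varepsilon_i^2w_i'w_i$ also have conditional variance $O(1/(mh))$, so this matrix equals $\Sigma(\alpha^*,v^*)\int K^2+o_p(1)$. Replacing $\varepsilon_i$ by $\hat\varepsilon_i$ changes it by $o_p(1)\,(h/m)\sum\hat f_i^2=o_p(1)$. Thus $mh\hat V-V_*\pto0$, and \eqref{eq:T} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:null}]
(a) Under $H_0$ there is a unit vector $v_0$ with $\delta_1(\alpha_0)v_0=0$. When $\alpha_0\in I_n$, the choice \eqref{eq:star} gives
\[
\|\delta_1(\alpha^*)v^*\|\le\|\check\delta_1(\alpha^*)v^*\|+E_n\le\|\check\delta_1(\alpha_0)v_0\|+E_n+1/n\le2E_n+1/n .
\]
By Assumption \ref{A2} and Lemma \ref{l:pilot},
\[
\sqrt{nh}\,E_n\le\sqrt{nb/(\kappa_n\Lambda_n)}\;O_p(b^\nu\Lambda_n^{1/2})=O_p(\kappa_n^{-1/2}).
\]
So $\Delta_n\pto0$, and \eqref{eq:T} gives the result.

(b) Since $\alpha^*\in I_n$, the hypothesis implies $\|\Delta_n\|\pto\infty$.

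(c) By \eqref{eq:diam}, $\sqrt{nh}\,|\alpha^*-\alpha_0|\le4M\kappa_n\sqrt h/\|\delta_0\|$ w.p.a.1, and this bound tends to zero. Since $\delta$ and $V$ are Lipschitz, $\Delta_n\pto V_1^{-1/2}g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}(a)]
Take any sequence of models in $\cP_1(\kappa_n^2\rho_n^*,\lambda_n)$. We verify the condition of Theorem \ref{th:null}(b). All inequalities hold w.p.a.1.

Consider first the second line of \eqref{eq:rate}. If $\lambda_n\ge n^{-1/4}$, then $\rho_n^*\ge(\sqrt n\lambda_n)^{-1}$. Otherwise $\rho_n^*\ge n^{-1/4}$. In both cases $\sqrt n\,\rho_n^*\max(\lambda_n,\rho_n^*)\ge1$. Since $\sigma(\delta_0)\ge\max(\lambda_n,\rho_n^*)$, the bound \eqref{eq:diam} gives $|I_n|\le C\kappa_n\rho_n^*$. Therefore
\[
\inf_{\alpha\in I_n}\sigma(\delta_1(\alpha))\ge(\kappa_n^2-C\kappa_n)\rho_n^* .
\]
Using $\sqrt{\log(e+t)}\le1+t$ and $\nu\ge1$, we also have
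\[
(n\bar h)^{-1/2}=b^\nu\sqrt{\kappa_n\Lambda_n}\le\sqrt{\kappa_n}\,(b^\nu+|I_n|)\le C\kappa_n^{3/2}\rho_n^* .
\]
The ratio of the two bounds diverges.

Now let $r=1$ and $p_1=p$, so that $(\sqrt n\rho_n^*)^{-1}=(\rho_n^*)^{1/\bar\nu}$. By \eqref{eq:diam}, $|I_n|^{\bar\nu}\le C\rho_n^*$. If $\alpha_0+t\in I_n$, then $\alpha_0+2t\in\cA$ by R1. By \eqref{eq:slope} and the H\"older bound in Lemma \ref{l:rep},
\[
\gamma(\alpha_0+2t)=-\int_{-t}^{t}\delta(\alpha_0+t+u)\,du=-2t\,\delta(\alpha_0+t)+O(|t|^{1+\bar\nu}),
\]
because the linear term integrates to zero when $\bar\nu>1$. Applying \eqref{eq:G} at $\alpha_0+2t$ gives
\[
\|\delta(\alpha_0+t)\|\ge\|\delta_0\|/M-C|t|^{\bar\nu}\ge(\kappa_n^2/M-C)\rho_n^* .
\]
Finally, $(n\bar h)^{-1/2}\le b^\nu\log n=o(\rho_n^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rule}(a) and (b)]
(a) Choose $\omega_n\to\infty$ with $\omega_n^2\sqrt n\,h/c_n\to0$, and let
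\[
B_n=\{\|\delta(\alpha^*)v^*\|\ge\omega_nn^{-1/4}\}.
\]
Off $B_n$ we have $\|\Delta_n\|^2\le C\omega_n^2\sqrt n\,h=o(c_n)$. By \eqref{eq:T},
\[
\limsup P_n(B_n^c\text{ and }F_n>c_n)\le P(\chi_p^2>pc).
\]
It remains to show that, on $B_n\cap\cR_n(c_n)$, the ratio $t_n$ equals an asymptotically standard normal variable plus $o_p(1)$. The statements below hold on that event, up to events of vanishing probability.

By \eqref{eq:star}, $\sigma(\check\delta(\alpha^*))\ge\omega_nn^{-1/4}-E_n-1/n$, and $E_n=o_p(n^{-1/4})$. By \eqref{eq:check}, every matrix $D$ in the convex hull of $\{\delta(\alpha):\alpha\in I_n\}$ then satisfies $\sigma(D)\ge\omega_nn^{-1/4}/3$. In particular
\begin{equation}\label{eq:strong}
\sigma(\delta_0)\ge\omega_nn^{-1/4}/3 .
\end{equation}
This inequality is nonrandom. Along any subsequence where it fails, the event has vanishing probability, so we may assume that it holds.

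The definition of $\hat\alpha$ and Lemma \ref{l:qr}(i) show that $\hat\gamma(\hat\alpha)$, $\gamma(\hat\alpha)$ and $\check\gamma(\hat\alpha)$ are all $O_p(n^{-1/2})$. Hence $\hat\alpha\in I_n$. By \eqref{eq:slope}, $\gamma(\hat\alpha)=-\bar\delta(\hat\alpha-\alpha_0)$, where $\bar\delta$ is the average of $\delta$ over the segment from $\alpha_0$ to $\hat\alpha$. It follows that $\|\hat\alpha-\alpha_0\|=O_p(n^{-1/4}/\omega_n)$.

Write $\delta_0=UL$, where $L=(\delta_0'\delta_0)^{1/2}$ and $U'U=I_r$, and put $J=(U'AU)^{-1}U'A$. On the ball $\|\alpha-\alpha_0\|\le n^{-1/4}\omega_n^{-1/2}$, Lemma \ref{l:qr}(ii) and the Lipschitz property of $\delta$ give, uniformly,
\[
\sqrt n\,\hat\gamma(\alpha)=\zeta_n-Uu+o_p(1),\qquad u=\sqrt n\,L(\alpha-\alpha_0).
\]
The $A$-norm of $\zeta_n-Uu$ is minimized at $u=J\zeta_n$. By \eqref{eq:strong} the corresponding $\alpha$ lies in the ball, as does $\hat\alpha$. Hence $\sqrt n\,L(\hat\alpha-\alpha_0)=J\zeta_n+o_p(1)$.

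Lemma \ref{l:pilot} gives $\tilde\delta=\delta_0+o_p(n^{-1/4})$ and $\tilde S=S+o_p(1)$. By \eqref{eq:strong}, $\tilde\delta L^{-1}=U+o_p(1)$, and so $L\tilde J=J+o_p(1)$. With the nonrandom unit vector $\bar l=L^{-1}l/\|L^{-1}l\|$,
\[
t_n=\frac{\bar l'J\zeta_n}{(\bar l'JSJ'\bar l)^{1/2}}+o_p(1).
\]
The leading term converges in distribution to $N(0,1)$.

(b) Here $\sigma(\delta_0)\ge\kappa_nn^{-1/4}$, so \eqref{eq:diam} gives $|I_n|=O_p(n^{-1/4})$. Uniformly on $I_n$, both $\delta(\alpha)$ and $\check\delta(\alpha)$ therefore equal $\delta_0+o_p(\sigma(\delta_0))$. So \eqref{eq:check} holds w.p.a.1. Also $\|\Delta_n\|^2\ge nh\,\sigma(\delta_0)^2/C\ge\kappa_n^2c_n/C$ w.p.a.1, which gives $F_n/c_n\pto\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ten}]
We have $P(\chi^2_1>10)<0.0016$. For $p\ge2$, Chernoff's bound gives $P(\chi^2_p>10p)\le(10e^{-9})^{p/2}<0.0013$. The first claim now follows from Theorem \ref{th:rule}(a). If the second claim failed, there would be integers $n_1<n_2<\cdots$ with $\textnormal{Size}_{n_j}(j)>a+\epsilon$. Taking $c_n=j$ for $n_j\le n<n_{j+1}$ would contradict Theorem \ref{th:rule}(a) with $c=\infty$. The last claim is Theorem \ref{th:rule}(c).
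\end{proof}

\section*{Appendix B: Least favorable examples}

\subsubsection*{1. A family of designs}

After a translation we may assume that $0$ is interior to $\cA$. Let $d$ take values in $\cD=\{-1,0,1\}^r\setminus\{0\}$, and let $\avg_\ell$ denote the average over $\ell\in\cD$. Put $B=\max\{|\ell\alpha|:\ell\in\cD,\ \alpha\in\cA\}$. Fix a smooth, compactly supported density $\phi$ that has $\tau$-quantile zero and equals a constant $c_0>0$ on $[-B-3,B+3]$. Fix also a smooth even function $\chi$ that equals one on $[-B-1,B+1]$ and vanishes outside $[-B-2,B+2]$.

There are $p+1$ equally likely cells. In cell $0$ we set $z=0$, and in cell $j\ge1$ we set $z=\epsilon e_j'$, where $e_j$ is the $j$th coordinate vector. Controls other than the intercept are independent random signs. In cell $j$, the pair $(d,y)$ has density
\[
|\cD|^{-1}\{\phi(y)+c_0\epsilon\,g_{j\ell}(y)\}\qquad\text{at }(\ell,y).
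\]
Here $g_{0\ell}=0$. The other $g_{j\ell}$ are supported in $[-B-3,B+3]$, have H\"older norm of order $\nu$ at most a constant $C_0$, and satisfy $\avg_\ell\int g_{j\ell}=0$. Let $G_{j\ell}(t)=\int_{-\infty}^tg_{j\ell}$. Fix $\epsilon>0$ so small that $\epsilon C_0\le1/2$ and $\epsilon|G_{j\ell}|\le1$. Define
\[
q_j(\alpha)=\avg_\ell G_{j\ell}(\ell\alpha),\qquad q=(q_1,\dots,q_p)'.
\]

For $|t|\le1$, the probability that $y\le d\alpha+t$ in cell $j$ is $\tau+c_0\{t+\epsilon\avg_\ell G_{j\ell}(\ell\alpha+t)\}$. Hence $\beta(\alpha)=0$, and $\gamma_j(\alpha)$ is the fixed point of the contraction
\[
\gamma_j=-\avg_\ell G_{j\ell}(\ell\alpha+\epsilon\gamma_j).
\]
It follows that $|\gamma_j+q_j|\le|\gamma_j|/2$. Differentiating as well, we obtain
\begin{equation}\label{eq:design}
\tfrac23|q_j|\le|\gamma_j|\le2|q_j|,\qquad
e_j'\delta(\alpha)=\frac{\avg_\ell g_{j\ell}(\ell\alpha+\epsilon\gamma_j)\,\ell}{1+\epsilon\avg_\ell g_{j\ell}(\ell\alpha+\epsilon\gamma_j)} .
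\end{equation}
Restriction \eqref{eq:model} holds at any zero $\alpha_0$ of $q$. At such a point, $\delta_0$ is $\partial q(\alpha_0)/\partial\alpha'$ with each row multiplied by a number in $[2/3,2]$. In particular, \eqref{eq:G} holds for large $M$ whenever $\alpha_0=0$ and
\begin{equation}\label{eq:Gq}
\|q(\alpha)\|\ge C^{-1}\,\|\partial q(0)/\partial\alpha_1\|\,\|\alpha\|\qquad\text{on }\cA .
\end{equation}

Every pair of a cell and a value of $d$ has probability bounded away from zero, and $f_\alpha\ge c_0/3$. The variance of $dv$ given $w$ is therefore bounded away from zero for unit $v$, and R2 and R3 hold. All the designs below have $\alpha_0=0$ or $\alpha_0\to0$, so they belong to $\cP$ for large $M$.

The squared Hellinger distance between two designs is at most $C\sum_{j,\ell}\int(g_{j\ell}-\bar g_{j\ell})^2$. If this is $o(1/n)$, the total variation distance between the two samples tends to zero. To prove Theorem \ref{th:rate}(b) it therefore suffices to give such a pair, with one design in $\cP_1(\rho_n,\lambda_n)$ and the other in $\cP_0$.

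We prescribe $q$ in one of two ways.
\begin{itemize}
\item If $q_j(\alpha)=\sum_\ell\varphi_\ell(\ell\alpha)$, take $g_{j\ell}=|\cD|(\chi\varphi_\ell)'$. This covers functions of one coordinate and quadratic polynomials. Subtracting a constant from $q_j$ changes $g_{j\ell}$ by at most $C$ times that constant.
\item If $r=1$, take $g_{j\ell}(y)=\ell g_j(y-\ell\alpha_0)$ with $g_j$ even. Then $q_j(\alpha)=\int_0^{\alpha-\alpha_0}g_j$. The density of $y-d\alpha_0$ is $\avg_\ell\phi(\cdot+\ell\alpha_0)$ in every cell, so this is a location model.
\end{itemize}

\subsubsection*{2. Proof of Theorem \ref{th:rate}(b)}

Put $\rho=2\rho_n$ and $\lambda=2\max(\lambda_n,\rho_n)$. Unless stated otherwise, $q_j=2\alpha_j$ for $2\le j\le r$ and $q_j=0$ for $j>r$. Each alternative has $\alpha_0=0$, and the factors of 2 ensure that its singular values are at least $\rho_n$ and $\lambda_n$. When $p_1<p$, we use for each $n$ whichever of the first two designs corresponds to the larger term in \eqref{eq:rate}.

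\medskip
\noindent\emph{(i) $p_1<p$ and $\rho=o(n^{-\nu/(2\nu+1)})$.} Let $q_p=2\alpha_1$ in both designs, and let $\eta=\rho^{1/\nu}$. The alternative has $q_1=\rho\alpha_1$, and it satisfies \eqref{eq:Gq}. The null has $q_1=\rho\alpha_1\{1-\chi(\alpha_1/\eta)\}$ and $\alpha_0=0$. The first row of its $\delta_0$ vanishes, so $H_0$ holds. The functions $g$ differ by $\rho$ times a fixed smooth, compactly supported function of $y/\eta$. This difference has bounded H\"older norm, and its squared $L_2$ norm is $O(\rho^{2+1/\nu})=o(1/n)$.

\medskip
In the next three cases we find a point $\alpha^\dagger\to0$ at which the first $p_1$ rows of $\partial q/\partial\alpha'$ have rank below $r$, and at which $\|q(\alpha^\dagger)\|=o(n^{-1/2})$. The null design is then $q-q(\alpha^\dagger)$, with $\alpha_0=\alpha^\dagger$.

\medskip
\noindent\emph{(ii) $p_1<p$ and $\rho=o(\min\{n^{-1/4},(\sqrt n\lambda_n)^{-1}\})$.} Then $\rho\lambda=o(n^{-1/2})$. Take
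\[
q_1=\rho\alpha_1-\alpha_1^2/2,\qquad q_p=\lambda\alpha_1 .
\]
Since $\|q(\alpha)\|\ge\lambda\|\alpha\|$ and $\rho\le\lambda$, condition \eqref{eq:Gq} holds. At $\alpha^\dagger=\rho e_1$ the gradient of $q_1$ vanishes, and $\|q(\alpha^\dagger)\|\le2\rho\lambda$.

\medskip
\noindent\emph{(iii) $p_1=p$, $r=1$ and $\rho=o(n^{-\bar\nu/(2\bar\nu+2)})$.} Let $Q(t)=t|t|^{\bar\nu}$ and $\eta=\rho^{1/\bar\nu}$, and take
\[
q_1(\alpha)=Q(\alpha+\eta)-Q(\eta).
\]
The derivative of $Q$ is H\"older of order $\nu$ on compact sets; for $\nu\ge2$ it is a polynomial. We have $q_1'(0)=(1+\bar\nu)\rho$. Also $|Q(t)-Q(\eta)|\ge\eta^{\bar\nu}|t-\eta|/2$ for all $t$. For $t\ge0$ this follows from convexity, and for $t<0$ from $|t|^{1+\bar\nu}+\eta^{1+\bar\nu}\ge\eta^{\bar\nu}\max(|t|,\eta)$. So \eqref{eq:Gq} holds. At $\alpha^\dagger=-\eta$ the slope vanishes, and $|q_1(\alpha^\dagger)|=\rho^{1+1/\bar\nu}=o(n^{-1/2})$.

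\medskip
\noindent\emph{(iv) $p_1=p$, $r\ge2$ and $\rho=o(n^{-1/4})$.} Take
\[
q_1=\rho\alpha_1+\alpha_2^2,\qquad q_2=\rho\alpha_2-\alpha_1\alpha_2 .
\]
Then $\sum_{j\le r}\alpha_jq_j(\alpha)\ge\rho\|\alpha\|^2$, which gives \eqref{eq:Gq}. At $\alpha^\dagger=\rho e_1$ the gradient of $q_2$ vanishes, and $\|q(\alpha^\dagger)\|=\rho^2=o(n^{-1/2})$. \qed

\subsubsection*{3. Proof of Theorem \ref{th:rate}(c)}

For $r=1$ the functions in design (i) are odd, so that pair can be realized as location models with $g_j=\chi q_j'$. It remains to replace (ii) when $\nu=1$, and (iii) when $\nu\le2$. Let $\eta=\rho^{1/\nu}$, and use the location construction with
\begin{align*}
\text{alternative:}\quad&\alpha_0=0,& g_1(u)&=\rho\chi(u)\cos^2(\pi u/2\eta),\\
\text{null:}\quad&\alpha_0=\eta,& g_1(u)&=\rho\chi(u)\sin^2(\pi u/2\eta).
\end{align*}
If $p_1<p$, let $g_p=\lambda\chi$ in both. All H\"older norms are bounded.

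Under the alternative, $q_1(\alpha)=\frac\rho2\{\alpha+\frac\eta\pi\sin(\pi\alpha/\eta)\}$. So $q_1'(0)=\rho$ and $|q_1(\alpha)|\ge\rho|\alpha|/3$, and \eqref{eq:Gq} holds. Under the null, $q_1'(\alpha_0)=g_1(0)=0$.

The shift by $\pm\eta$ turns $\sin^2$ into $\cos^2$. The two designs therefore differ only in that $\chi(y)$ is replaced by $\chi(y-\ell\eta)$. The difference in $g_{j\ell}$ is $O(\lambda\eta)$. This is $O(\lambda\rho)$ when $\nu=1$, and $O(\rho^{1+1/\nu})$ when $p_1=p$. In either case it is $o(n^{-1/2})$. \qed

\subsubsection*{4. Proofs of Theorem \ref{th:rule}(c) and Proposition \ref{pr:plug}}

Let $r=1$ and $\nu=1$. Use the location construction with $\alpha_0=0$, with $g_j=0$ for $j\ge2$, and with
\[
g_1(u)=\chi(u)\{\rho+(|u|-\eta)_+\},\qquad
q_1(\alpha)=\rho\alpha+\tfrac12\,\textnormal{sgn}(\alpha)(|\alpha|-\eta)_+^2 .
\]
Suppose that $\rho,\eta\ge0$, $\rho=o(n^{-1/4})$, $\eta\to0$ and $\rho\eta=o(n^{-1/2})$. Only the first entries of $\gamma$ and $\delta$ are nonzero, and \eqref{eq:design} gives
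\begin{equation}\label{eq:last}
e_1'\delta(\alpha)\ge\tfrac23\big\{\rho+(|\alpha|-\eta-\epsilon|\gamma_1(\alpha)|)_+\big\}.
\end{equation}

Put $X_n=(|\hat\alpha|-\eta)_+$. Since $\gamma(\hat\alpha)=O_p(n^{-1/2})$, we have $X_n=O_p(n^{-1/4})$. So $\hat\alpha$ lies w.p.a.1 in the interval $|\alpha|\le\eta+n^{-1/5}$. On this interval Lemma \ref{l:qr}(ii) gives
\[
\sqrt n\,\hat\gamma(\alpha)=\zeta_n+\sqrt n\,\gamma_1(\alpha)e_1+o_p(1),
\]
and the range of the continuous function $\sqrt n\,\gamma_1$ eventually contains any bounded set. Minimizing the $A$-norm yields
\[
\sqrt n\,\gamma_1(\hat\alpha)=-e_1'A\zeta_n/(e_1'Ae_1)+o_p(1).
\]
The leading term is asymptotically normal with variance bounded away from zero. So $\sqrt n\,|q_1(\hat\alpha)|$ is bounded away from zero in probability. Since $\rho|\hat\alpha|\le\rho(\eta+X_n)=o_p(n^{-1/2})$, the same is true of $n^{1/4}X_n$. By \eqref{eq:last},
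\begin{equation}\label{eq:away}
|\hat\alpha|\ge\eta\ \text{ w.p.a.1},\qquad n^{1/4}\|\delta(\hat\alpha)\|\text{ is bounded away from zero in probability.}
\end{equation}

For Proposition \ref{pr:plug}, take $\rho=\eta=0$. This is a fixed model with $\delta_0=0$, in which $\gamma$ has a single zero. Applying \eqref{eq:away} to the first half and using $nh^2\to\infty$ gives $\|\Delta_n\|\pto\infty$. Lemma \ref{l:clt} completes the proof.

For Theorem \ref{th:rule}(c), take $\rho=2\rho_n$. Let $n^{1/4}\eta\to\infty$ so slowly that $\eta\to0$ and $\rho\eta=o(n^{-1/2})$. The models satisfy \eqref{eq:Gq}, so they lie in $\cP_1(\rho_n,0)$. We have $\tilde\delta=\delta(\hat\alpha)+o_p(n^{-1/4})$ and $\tilde S=O_p(1)$. Hence, w.p.a.1,
\[
|t_n|\ge\sqrt n\,|\hat\alpha|\,\|\tilde\delta\|/C\ge(n^{1/4}\eta)(n^{1/4}\|\tilde\delta\|)/C ,
\]
which diverges in probability by \eqref{eq:away}.

Finally, suppose $c_n/(\sqrt n\,h)\to0$. We can choose $\rho_n=o(n^{-1/4})$ with $\rho_n\ge n^{-3/10}$ and $nh\rho_n^2/c_n\to\infty$. By \eqref{eq:last}, $e_1'\delta(\alpha)\ge\rho_n$ on $\cA$, so \eqref{eq:T} gives $F_n/c_n\pto\infty$. Let $\underline\delta=\inf_{\alpha\in I_n}e_1'\delta(\alpha)$, which is at least $\rho_n$. Lemma \ref{l:pilot} gives $E_n=o_p(\rho_n)$. Every vector in the convex hull in \eqref{eq:check} has norm at least $\underline\delta-E_n$, while $\|\check\delta(\alpha^*)\|\le\underline\delta+E_n+1/n$. So \eqref{eq:check} holds w.p.a.1, and $\textnormal{Size}_n(c_n)\to1$. \qed

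\end{document}
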